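\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\mm{\mathbf{m}}
\newcommand\jj{\mathbf{j}}
\newcommand\wto{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of scattering for mass-critical 4NLS]
{A short proof of scattering for the mass-critical fourth-order Schr\"odinger equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pausader and Shao that the defocusing mass-critical fourth-order Schr\"odinger equation in dimensions $n\ge5$ is globally wellposed and scatters for arbitrary $L^2$ data. The proof uses no profile decomposition, no stability theory, no minimal blow-up solution and no division into scenarios. It also yields their two focusing theorems, with a larger mass threshold in the nonradial case.
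\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with a biharmonic term go back to Karpman \cite{Kar} and to Karpman and Shagalov \cite{KarSha}, who used them to model higher-order dispersion in nonlinear optics. We consider
\begin{equation}\label{4NLS}
i\partial_tu+\Delta^2u+\lambda|u|^{\frac8n}u=0,\qquad u:\R\times\R^n\to\C,
\end{equation}
which is defocusing for $\lambda=1$ and focusing for $\lambda=-1$. The equation is mass-critical: the rescaling
\begin{equation}\label{Scaling}
u(t,x)\mapsto\mu^{\frac n2}u(\mu^4t,\mu x),\qquad \mu>0,
\end{equation}
maps solutions to solutions and does not change the conserved mass $M(u)=\|u(t)\|_{L^2}^2$.

For the theory in $H^2$ we refer to Fibich, Ilan and Papanicolaou \cite{FIP} and to Pausader \cite{Pau1}, and for blow-up to Boulenger and Lenzmann \cite{BL}. Scattering for mass-supercritical powers is studied by Pausader and Xia \cite{PX} in the defocusing case, and by Dinh \cite{Dinh}, Komada \cite{Kom} and Inui, Komada and Nishimura \cite{IKN} in the focusing case. For \eqref{4NLS} with large $L^2$ data, the basic result is the following theorem of Pausader and Shao \cite{PS}. Our purpose is to give a simpler proof of it.

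\begin{theorem}\label{MainThm}
Let $n\ge5$ and $\lambda=1$. Every $u_0\in L^2$ is the initial value of exactly one solution $u\in C(\R,L^2)\cap L^{\frac{2(n+4)}n}(\R\times\R^n)$ of \eqref{4NLS}. The space-time norm of $u$ is bounded in terms of $n$ and $M(u_0)$, and there are $\omega^\pm\in L^2$ with
\begin{equation}\label{Scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}\omega^\pm\|_{L^2}=0.
\end{equation}
\end{theorem}

In the focusing case, let $Q$ be a ground state, that is, a nonzero $H^2$ solution of $\Delta^2Q+Q=|Q|^{8/n}Q$ of least mass. Our argument also gives the following two results.

\begin{theorem}\label{RadialThm}
Let $n\ge5$ and $\lambda=-1$. The conclusions of Theorem \ref{MainThm} hold for all radial $u_0\in L^2$ with $M(u_0)<M(Q)$.
\end{theorem}

\begin{theorem}\label{NonradialThm}
Let $n\ge5$ and $\lambda=-1$. The conclusions of Theorem \ref{MainThm} hold for all $u_0\in L^2$ with
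\begin{equation}\label{Msharp}
M(u_0)<M_\sharp:=\frac1{\sqrt2}\Big(\frac34\Big)^{\frac n4}M(Q).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{RadialThm} is due to \cite{PS}. Theorem \ref{NonradialThm} is stated there with the threshold $M_*=4^{-n/8}M(Q)$, and $M_\sharp/M_*=2^{-1/2}(3/2)^{n/4}>1$ when $n\ge5$.
\end{remark}

The proof in \cite{PS}, which is the only earlier one we know, follows Kenig and Merle \cite{KM} and Killip, Tao and Visan \cite{KTV}. A profile decomposition and a stability lemma produce a blow-up solution of minimal mass, with precompact orbit modulo symmetries. This solution is reduced to one of three scenarios. It is shown to be regular by iterating frequency-localized estimates, and the scenarios are then excluded one by one.

We argue as follows. Take solutions of bounded mass whose space-time norms tend to infinity.
\begin{enumerate}
\item By Chebyshev's inequality we pick a typical time in each of them, and we rescale there. A weak limit is a nonzero solution $U$ that is \emph{nonradiative}: the linear part of its Duhamel formula vanishes at both ends of its interval of definition.
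\item The endpoint Strichartz estimate already controls one derivative of $U$. Because of this, a single application of the double Duhamel formula gives $U\in H^2$, with no iteration. Conservation of energy then shows that $U$ is global and does not decay in time average.
\item An interaction virial estimate shows that, in the defocusing case, every global $H^2$ solution does decay in time average. This is a contradiction.
\end{enumerate}
No compactness of the orbit of $U$ is needed, so there is no frequency scale or spatial center to keep track of.

Several ingredients are borrowed. The double Duhamel formula comes from Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT2} and Tao \cite{Tao2}, and it was applied to \eqref{4NLS} in \cite{PS}, together with conservation of energy. The vanishing of the linear part is modelled on a property of minimal solutions found by Tao, Visan and Zhang \cite{TVZ}. That a free wave is small on most intervals of a partition is an observation of Bourgain \cite{Bou} and Tao \cite{Tao1}. Rigidity theorems for weak limits appear in Martel and Merle \cite{MM} and Duyckaerts, Kenig and Merle \cite{DKM}. Interaction estimates originate in \cite{CKSTT1}, and logarithmically varying weights are used in them by Dodson \cite{Dod} and Dodson and Murphy \cite{DM}. An unlocalized interaction virial for \eqref{4NLS} is mentioned as a formal remark in \cite[Section 6]{PS}. By different means, Wang \cite{Wang} has recently removed profile decompositions from the theory of the second-order cubic equation in the plane. To our knowledge, the selection of a typical time in Lemma \ref{LemTypical} is new, as is its use to obtain regularity in one step.

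Section \ref{SecNot} lists the standard facts that we quote. Steps (1), (2) and (3) are carried out in Sections \ref{SecLimit}, \ref{SecReg} and \ref{SecProof}, and this proves Theorem \ref{MainThm}. Section \ref{SecFoc} adapts step (3) to the focusing equation.

\section{Notation and preliminary results}\label{SecNot}

Throughout, $n\ge5$. Implicit constants may depend on $n$ and on the parameters shown as subscripts. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\langle f,g\rangle=\int f\bar g$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\wto$ for weak convergence in $L^2$. We set
\begin{gather*}
p=2+\tfrac8n,\qquad Z(I)=L^p(I\times\R^n),\qquad F(u)=\lambda|u|^{\frac8n}u,\\
D(f)=\|\nabla f\|_{\frac{2n}{n-2}},\qquad \tilde u(t)=e^{-it\Delta^2}u(t).
\end{gather*}
By Sobolev's inequality, $\|f\|_{\frac{2n}{n-4}}\lesssim D(f)\lesssim\|\Delta f\|_2$ for $f\in L^2$. For dyadic $N$, the operators $P_N$, $P_{\le N}$, $P_{>N}$ are the usual smooth Littlewood--Paley projections. They satisfy $\|P_Nf\|_q+\|P_{>N}f\|_q\lesssim N^{-1}\|\nabla f\|_q$.

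The Hessian of $|\xi|^4$ is nondegenerate away from the origin. By stationary phase, the kernel of $e^{it\Delta^2}P_N$ is therefore $O(N^n(1+N^4|t|)^{-n/2})$; see also \cite{BKS}. Interpolation with $L^2$ gives
\begin{equation}\label{Disp}
\|e^{it\Delta^2}P_Nf\|_{r'}\lesssim N^{2\sigma}(1+N^4|t|)^{-\sigma}\|f\|_r,\qquad 1\le r\le2,\quad \sigma=\frac nr-\frac n2 .
\end{equation}
We use the Strichartz estimates of \cite{Pau1} in the following form. If $i\partial_tv+\Delta^2v+h=0$ on an interval $I\ni t_0$, then
\begin{equation}\label{Str}
\|v\|_{L^\infty(I,L^2)}+\|v\|_{Z(I)}+\|D(v)\|_{L^2(I)}\lesssim\|v(t_0)\|_2+\|h\|_{L^{p'}(I\times\R^n)}.
\end{equation}
This is \cite[Proposition 3.1]{Pau2} for the pairs $(\infty,2)$, $(p,\frac{2(n+4)}{n+2})$ and $(2,\frac{2n}{n-2})$, combined with Sobolev's inequality. When the right side is finite, $\tilde v$ is continuous in $L^2$ and has limits at the ends of $I$. Note that $\|F(u)\|_{L^{p'}(I\times\R^n)}=\|u\|_{Z(I)}^{p-1}$.

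\begin{definition}
A strong solution on an interval $I$ is a function $u\in C(I,L^2)$ that belongs to $Z(J)$ for every compact interval $J\subset I$ and satisfies
\begin{equation}\label{Duh}
\tilde u(t)-\tilde u(s)=i\int_s^te^{-i\tau\Delta^2}F(u(\tau))\,d\tau\qquad(s,t\in I).
\end{equation}
\end{definition}

The energy is $E(u)=\frac12\|\Delta u\|_2^2+\frac\lambda p\|u\|_p^p$. The sharp Gagliardo--Nirenberg inequality \cite{FIP,BL} reads
\begin{equation}\label{GN}
\frac n{n+4}\|f\|_p^p\le\Big(\frac{M(f)}{M(Q)}\Big)^{\frac4n}\|\Delta f\|_2^2 .
\end{equation}

\begin{proposition}\label{Local}
Each $u_0\in L^2$ has a unique maximal strong solution $u$ with $u(0)=u_0$. Its lifespan $I$ is open and its mass is constant.
\begin{enumerate}
\item[(i)] If $\|u\|_{Z(I)}<\infty$, then $I=\R$ and \eqref{Scat} holds.
\item[(ii)] If $u_0\in H^1$, then $\nabla u\in Z(J)$ for every compact interval $J\subset I$.
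\item[(iii)] If $u_0\in H^2$, and if $\lambda=1$ or $M(u_0)<M(Q)$, then $I=\R$, $u\in C(\R,H^2)$, and $\|\Delta u(t)\|_2\simeq_{M(u)}\|\Delta u_0\|_2$ for all $t$.
\end{enumerate}
\end{proposition}

This is the standard local theory. The first assertions and (i) come from \eqref{Str} and the contraction principle in $Z$. The resulting Lipschitz dependence on the data, applied to spatial translates of $u$, gives (ii). For (iii), it is shown in \cite{Pau1} that $H^2$ data have a solution that is continuous in $H^2$, conserves mass and energy, and exists as long as $\|\Delta u\|_2$ stays bounded. This is a strong solution because $H^2\subset L^p$, and \eqref{GN} gives $E(u)\simeq_{M(u)}\|\Delta u(t)\|_2^2$.

Our only tool for detecting concentration is a form of Lions' lemma \cite{Lio}.

\begin{lemma}\label{LemLions}
Suppose that $\|f_k\|_2+D(f_k)$ is bounded and that $f_k(\cdot+x_k)\wto0$ for every sequence $(x_k)$ in $\R^n$. Then $\|f_k\|_q\to0$ for $2<q<\frac{2n}{n-4}$.
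\end{lemma}

\begin{proof}
For fixed $N$, the hypothesis gives $\|P_{\le N}f_k\|_\infty\to0$, and hence $\|P_{\le N}f_k\|_{\frac{2n}{n-2}}\to0$. Also $\|P_{>N}f_k\|_{\frac{2n}{n-2}}\lesssim N^{-1}D(f_k)$. Thus $f_k\to0$ in $L^{\frac{2n}{n-2}}$. Now interpolate with the bounds in $L^2$ and $L^{\frac{2n}{n-4}}$.
\end{proof}

\section{Existence of a nonradiative solution}\label{SecLimit}

\begin{definition}
A strong solution $u$ on $I$ is nonradiative if there are sequences $a_m\to\inf I$ and $b_m\to\sup I$ in $I$ with $\tilde u(a_m)\wto0$ and $\tilde u(b_m)\wto0$.
\end{definition}

A nonzero nonradiative solution cannot be continued as a strong solution to a finite endpoint of $I$. Indeed, it would vanish there, against conservation of mass. In particular $I$ is open.

For $L>0$, let $\Lambda(L)$ be the supremum of $\|u\|_{Z(J)}$ over all strong solutions $u$ on compact intervals $J$ with $M(u)\le L$. By Proposition \ref{Local}(i), Theorem \ref{MainThm} follows once we know that $\Lambda(L)<\infty$ for all $L$. In this section we prove the following, for either sign of $\lambda$.

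\begin{theorem}\label{LimitThm}
If $\Lambda(L)=\infty$, then there is a nonzero nonradiative solution $U$ on an interval $I\ni0$ such that $M(U)\le L$ and
\begin{equation}\label{AvgU}
\int_JD(U(t))^{1+\frac2n}\,dt\lesssim_L|J|\qquad\text{for all intervals $J$ with }0\in J\subset I.
\end{equation}
\end{theorem}

\subsection{Choosing a typical time}

\begin{lemma}\label{LemTypical}
Let $k\ge1$, and let $u$ be a strong solution on a compact interval with $M(u)\le L$ and $\|u\|_Z^p\ge4k$. After a time translation and a rescaling \eqref{Scaling}, there are times $t_{-k}<\dots<t_0\le0<t_1<\dots<t_k$ such that $\|u\|_{Z([t_j,t_{j+1}])}=1$ for $-k\le j<k$, and
\begin{gather}
\|u(0)\|_p=1,\qquad D(u(0))\lesssim_L1,\qquad \sum_{|j|\le k}\|\tilde u(t_j)\|_p^p\lesssim_L1,\label{Typ1}\\
\int_JD(u(t))^{1+\frac2n}\,dt\lesssim_L|J|\quad\text{for all intervals $J$ with }0\in J\subset[t_{-k},t_k].\label{Typ2}
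\end{gather}
\end{lemma}

\begin{proof}
Choose $s_{-2k}<\dots<s_{2k}$ with $\|u\|_{Z([s_j,s_{j+1}])}=1$, and let $I=[s_{-2k},s_{2k}]$. Applying \eqref{Str} on each piece, we get $\int_ID(u)^2dt\lesssim_Lk$. Let $d^*$ be the uncentered Hardy--Littlewood maximal function of $d=\mathbf 1_ID(u)^{1+\frac2n}$, and set
$$
\Phi(t)=D(u(t))^2+d^*(t)^{\frac{2n}{n+2}}+\sum_{|j|\le2k}\|e^{i(t-s_j)\Delta^2}u(s_j)\|_p^p .
$$
Each of the three terms has integral $O_L(k)$ over $I$. For the second, this is the maximal inequality in $L^{\frac{2n}{n+2}}(\R)$, since $d^{\frac{2n}{n+2}}=\mathbf 1_ID(u)^2$. For the third, it is \eqref{Str} for $4k+1$ free solutions. On the other hand, $\int_{s_{-k}}^{s_k}\|u(t)\|_p^p\,dt=2k$. Hence there is $t_*\in[s_{-k},s_k)$ with
$$
0<\|u(t_*)\|_p<\infty,\qquad \Phi(t_*)\lesssim_L\|u(t_*)\|_p^p .
$$
Translate $t_*$ to $0$. Under \eqref{Scaling}, both $\Phi(0)$ and $\|u(0)\|_p^p$ are multiplied by $\mu^4$, and $Z$-norms are unchanged. So we may assume that $\|u(0)\|_p=1$, and then $\Phi(0)\lesssim_L1$. Relabel the $s_j$ so that $0\in[t_0,t_1)$, and keep those with $|j|\le k$. The bound on $\Phi(0)$ gives \eqref{Typ1} and \eqref{Typ2}.
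\end{proof}

\subsection{Passing to a weak limit}

\begin{lemma}\label{LemWeak}
Let $u_k$ be strong solutions on $J_k=[a_k,b_k]\ni0$, with $\|u_k\|_{Z(J_k)}$ bounded. Suppose that $u_k(0)\wto\varphi$, and that $a_k\to a$ and $b_k\to b$ in $[-\infty,\infty]$. Then there is a strong solution $U\in Z(J)$ on $J=[a,b]\cap\R$ with $U(0)=\varphi$ such that, along a subsequence,
\begin{equation}\label{WeakConv}
\tilde u_k(s_k)\wto\tilde U(s)\qquad\text{whenever }s_k\in J_k\text{ and }s_k\to s\in[a,b].
\end{equation}
Here $\tilde U(\pm\infty)$ denotes the limit in $L^2$.
\end{lemma}

\begin{proof}
Along a subsequence, $h_k=\mathbf 1_{J_k}F(u_k)$ converges weakly in $L^{p'}(\R\times\R^n)$ to some $h$. Let $v_k$ and $v$ be the solutions on $\R$ of the linear equation with forcing terms $h_k$ and $h$, and with data $u_k(0)$ and $\varphi$. Then $v_k=u_k$ on $J_k$. For $\phi\in L^2$ we have
$$
\langle\tilde v_k(s_k),\phi\rangle=\langle u_k(0),\phi\rangle+i\int_0^{s_k}\langle h_k(t),e^{it\Delta^2}\phi\rangle\,dt .
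$$
Since $e^{it\Delta^2}\phi\in Z(\R)$, it follows that $\tilde v_k(s_k)\wto\tilde v(s)$ whenever $s_k\to s\in[-\infty,\infty]$.

In particular, $P_{\le N}v_k\to P_{\le N}v$ pointwise and boundedly for each $N$. By \eqref{Str}, the norm of $P_{>N}(v_k-v)$ in $L^2(\R,L^{\frac{2n}{n-2}})$ is $O(N^{-1})$, uniformly in $k$. Hence $v_k\to v$ in $L^2_{loc}(\R\times\R^n)$, and almost everywhere along a further subsequence. Therefore $h=\mathbf 1_JF(v)$, and we take $U=v|_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LimitThm}]
For each $k$, Lemma \ref{LemTypical} provides a solution $u_k$ and times $t_j^k$, $|j|\le k$. By \eqref{Typ1} and Lemma \ref{LemLions}, after translating in space and passing to a subsequence, $u_k(0)\wto\varphi\ne0$. We may also assume that $t^k_j\to t_j\in[-\infty,\infty]$ for every $j$.

Apply Lemma \ref{LemWeak} on $[t^k_{-m},t^k_m]$, where $\|u_k\|_Z^p=2m$, for $m=1,2,\dots$, and take a diagonal subsequence. By uniqueness, the limits fit together into a strong solution $U$ on $I=\R\cap\bigcup_m[t_{-m},t_m]$, with $U(0)=\varphi$. Thus $0<M(U)\le L$. By \eqref{WeakConv}, weak lower semicontinuity of norms and Fatou's lemma, \eqref{Typ2} gives \eqref{AvgU}, and \eqref{Typ1} gives
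$$
\sum_{j\in\mathbb Z}\|\tilde U(t_j)\|_p^p<\infty .
$$
So $\tilde U(t_m)\to0$ in $L^p$ as $m\to\infty$, and hence $\tilde U(t_m)\wto0$. If all the $t_m$ are finite, we take $b_m=t_m$. Otherwise $t_m=\infty$ for all large $m$, so that $\tilde U(\infty)=0$, and we take $b_m=m$. The left endpoint is treated in the same way. Thus $U$ is nonradiative.
\end{proof}

\section{Gaining regularity for nonradiative solutions}\label{SecReg}

Fix the exponents
$$
\sigma=3-\frac4n,\qquad\frac1r=\frac12+\frac\sigma n .
$$
Because $n\ge5$, we have $2<\sigma<\frac n2$, and so $1<r<2$. For a strong solution $u$, let $g_u(t)=\|\nabla F(u(t))\|_r$. The chain rule and H\"older's inequality give the first bound in
\begin{equation}\label{gBound}
g_u(t)\lesssim\|u(t)\|_{\frac{2n}{n-1}}^{\frac8n}D(u(t))\lesssim M(u)^{\frac3n}D(u(t))^{1+\frac2n}.
\end{equation}
The second follows from $\|f\|_{\frac{2n}{n-1}}\le\|f\|_2^{3/4}\|f\|_{\frac{2n}{n-4}}^{1/4}$ and Sobolev's inequality.

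\begin{proposition}\label{PropDD}
Let $u$ be nonradiative on an open interval $I$, and let $t_*\in I$. Suppose that the mean of $g_u$ is at most $A_+$ on every interval $[t_*,t]\subset I$, and at most $A_-$ on every interval $[t,t_*]\subset I$. Then $u(t_*)\in H^2$ and
\begin{equation}\label{H2Bound}
\|\Delta u(t_*)\|_2^2\lesssim_{M(u)}(A_+A_-)^{\frac n{n+2}}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $t_*=0$. By \eqref{Duh},
\begin{multline*}
\big\langle P_N(u(0)-\tilde u(a_m)),P_N(\tilde u(b_l)-u(0))\big\rangle\\
=\int_{a_m}^0\int_0^{b_l}\big\langle e^{i(t-s)\Delta^2}P_NF(u(s)),P_NF(u(t))\big\rangle\,dt\,ds .
\end{multline*}
If we let first $l\to\infty$ and then $m\to\infty$, the left side tends to $-\|P_Nu(0)\|_2^2$. On the right, write $P_N=(P_{N/2}+P_N+P_{2N})P_N$, and use \eqref{Disp} together with $\|P_NF(u)\|_r\lesssim N^{-1}g_u$. As $s\le0\le t$, the integrand is bounded by a constant times
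$$
\frac{N^{2\sigma-2}g_u(s)g_u(t)}{(1+N^4|t-s|)^{\sigma}}\le N^{2\sigma-2}\frac{g_u(s)}{(1+N^4|s|)^{\sigma/2}}\,\frac{g_u(t)}{(1+N^4t)^{\sigma/2}} .
$$
Since $\sigma>2$, a dyadic decomposition in time gives
$$
\int_{I\cap[0,\infty)}\frac{g_u(t)\,dt}{(1+N^4t)^{\sigma/2}}\lesssim\sum_{j\ge0}2^{-\frac{j\sigma}2}\,2^jN^{-4}A_+\lesssim N^{-4}A_+,
$$
and likewise for negative times. Hence
$$
\|P_Nu(0)\|_2^2\lesssim N^{2\sigma-10}A_+A_-=N^{-4-\frac8n}A_+A_- .
$$
Summing $N^4\min\big(M(u),N^{-4-\frac8n}A_+A_-\big)$ over dyadic $N$, we obtain \eqref{H2Bound}.
\end{proof}

We measure decay with the quantity
$$
W(f)=\iint_{|x-y|\le1}|f(x)|^p|f(y)|^2\,dx\,dy,
$$
and we denote upper time averages by $\mathcal A[w]=\limsup_{T\to\infty}\frac1T\int_0^Tw(t)\,dt$.

\begin{corollary}\label{CorNoDecay}
Suppose that $\lambda=1$ or $L<M(Q)$. Then the solution $U$ of Theorem \ref{LimitThm} has $I=\R$, is continuous and bounded in $H^2$, and satisfies $\mathcal A[W(U)]>0$.
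\end{corollary}

\begin{proof}
By \eqref{AvgU} and \eqref{gBound}, Proposition \ref{PropDD} applies at $t_*=0$, so $U(0)\in H^2$. By Proposition \ref{Local}(iii), $U$ extends to a global solution that is continuous in $H^2$ and satisfies
\begin{equation}\label{TwoSided}
\|\Delta U(t)\|_2\simeq_{M(U)}\|\Delta U(0)\|_2>0\qquad(t\in\R).
\end{equation}
A nonzero nonradiative solution cannot be continued to a finite endpoint, so $I=\R$. By \eqref{gBound}, $g_U$ is bounded.

We claim that $W(U(t_k))\to0$ implies $g_U(t_k)\to0$. Let $f$ be a weak limit point of a sequence $U(t_k,\cdot+x_k)$. By Rellich's theorem and Fatou's lemma, $W(f)=0$, so $f=0$. Lemma \ref{LemLions} now gives $\|U(t_k)\|_{\frac{2n}{n-1}}\to0$, and the claim follows from \eqref{gBound}. Consequently, for each $\delta>0$ there is $C_\delta$ such that $g_U\le\delta+C_\delta W(U)$.

Suppose that $\mathcal A[W(U)]=0$. Then $\mathcal A[g_U]=0$. So for each $\delta>0$ the function $t\mapsto\int_0^tg_U-\delta t$ attains its maximum over $[0,\infty)$ at some time $t_\delta$. The mean of $g_U$ on any interval $[t_\delta,t]$ is then at most $\delta$. Proposition \ref{PropDD}, with $A_+=\delta$ and $A_-=\sup g_U$, gives $\|\Delta U(t_\delta)\|_2\to0$ as $\delta\to0$. This contradicts \eqref{TwoSided}.
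\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}

In this section $u$ is a global strong solution that is continuous and bounded in $H^2$. Implicit constants may depend on its $H^2$ bound.

\subsection{An interaction virial identity}

We use the densities
$$
\rho=|u|^2,\qquad\mm=\im(\bar u\nabla u),\qquad\jj=\im(\Delta u\nabla\bar u),\qquad e=|\Delta u|^2+\frac{n\lambda}{n+4}|u|^p .
$$
For $0<\eps<1$, we consider even nonnegative weights $\psi\in C_c^\infty(\R^n)$ with
\begin{equation}\label{Flat}
|\partial^\alpha\psi(x)|\lesssim\eps\langle x\rangle^{-|\alpha|}\qquad(1\le|\alpha|\le3).
\end{equation}
An example, equal to $1$ on the unit ball, is
\begin{equation}\label{LogWeight}
\psi=\zeta^2,\qquad\zeta(x)=\theta(\eps\log\langle x\rangle),
\end{equation}
where $\theta\in C_c^\infty(\R)$ is fixed, $0\le\theta\le1$, and $\theta=1$ on $[-1,1]$.

\begin{lemma}\label{LemVirial}
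For either sign of $\lambda$, and for any weight satisfying \eqref{Flat},
\begin{gather}
\mathcal A\Big[\int\psi e\,dx\Big]\lesssim\eps,\label{Vir1}\\
\mathcal A\Big[\iint\psi(x-y)\big(e(x)\rho(y)-\mm(x)\cdot\jj(y)\big)\,dx\,dy\Big]\lesssim\eps .\label{Vir2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w$ be a real function and $X$ a real vector field, both in $C_c^\infty$. Let $B$ be the skew-adjoint operator $2X\cdot\nabla+\dv X$. From $\partial_tu=i(\Delta^2u+F(u))$ and integration by parts,
\begin{align}
\frac d{dt}\int w\rho&=-4\int\nabla w\cdot\jj-2\int\Delta w\,\im(\bar u\Delta u),\label{MassLaw}\\
\frac d{dt}\int X\cdot\mm&=-\re\langle\Delta^2u+F(u),Bu\rangle\notag\\
&=-\re\langle\Delta u,[\Delta,B]u\rangle-\frac{4\lambda}{n+4}\int\dv X\,|u|^p,\label{MomLaw}
\end{align}
where
$$
[\Delta,B]=4\sum_{k,l}\partial_kX_l\,\partial_k\partial_l+2(\Delta X+\nabla\dv X)\cdot\nabla+\Delta\dv X .
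$$
These identities, and the one for $V$ below, are justified by computing with $P_{\le N}u$, integrating in time and letting $N\to\infty$. All terms converge because $u\in C(\R,H^2)$ and, locally in time, $F(u)\in L^{p'}_{t,x}$ and $u,\nabla u\in L^p_{t,x}$ (Proposition \ref{Local}(ii)).

Take $X(x)=x\psi(x)$. By \eqref{Flat}, $\partial_kX_l=\psi\delta_{kl}+O(\eps)$, and the second and third derivatives of $X$ are $O(\eps)$, uniformly on $\R^n$. So \eqref{MomLaw} becomes
$$
\frac d{dt}\int X\cdot\mm=-4\int\psi e+O(\eps).
$$
Next let $V(t)=\iint X(x-y)\cdot\mm(x)\rho(y)\,dx\,dy$. Using \eqref{MomLaw} in $x$ and \eqref{MassLaw} in $y$, we get
$$
V'(t)=-4\iint\psi(x-y)\big(e(x)\rho(y)-\mm(x)\cdot\jj(y)\big)\,dx\,dy+O(\eps).
$$
For fixed $\psi$, both $\int X\cdot\mm$ and $V$ are bounded in time. Averaging over $[0,T]$ and letting $T\to\infty$ gives \eqref{Vir1} and \eqref{Vir2}.
\end{proof}

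\subsection{Decay in the defocusing case}

\begin{proposition}\label{PropDecay}
If $\lambda=1$, then $\mathcal A[W(u)]=0$.
\end{proposition}

\begin{proof}
Take $\psi$ as in \eqref{LogWeight}, and write $d\nu=\psi(x-y)\,dx\,dy$. This measure is symmetric in $x$ and $y$. Pointwise,
$$
|\mm(x)\cdot\jj(y)|\le\tfrac12|u(x)|^2|\Delta u(y)|^2+\tfrac12|\nabla u(x)|^2|\nabla u(y)|^2 .
$$
In the last term we substitute $|\nabla u|^2=\dv\re(\bar u\nabla u)-\re(\bar u\Delta u)$, first in $x$ and then in $y$. Since $\nabla\psi=O(\eps)$, the divergences contribute $O(\eps)$, and so
\begin{align*}
\iint|\nabla u(x)|^2|\nabla u(y)|^2\,d\nu&\le\iint|u\Delta u|(x)\,|u\Delta u|(y)\,d\nu+O(\eps)\\
&\le\iint|\Delta u(x)|^2\rho(y)\,d\nu+O(\eps).
\end{align*}
Therefore $\iint\mm(x)\cdot\jj(y)\,d\nu\le\iint|\Delta u(x)|^2\rho(y)\,d\nu+O(\eps)$. It follows that the double integral in \eqref{Vir2} is at least $\frac n{n+4}W(u)-O(\eps)$. Thus $\mathcal A[W(u)]\lesssim\eps$ for every $\eps\in(0,1)$.
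\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $\Lambda(L)=\infty$ for some $L$, then Theorem \ref{LimitThm} and Corollary \ref{CorNoDecay} give a global solution $U$, continuous and bounded in $H^2$, with $\mathcal A[W(U)]>0$. This contradicts Proposition \ref{PropDecay}. Hence $\Lambda(L)<\infty$ for all $L$, and Proposition \ref{Local} completes the proof.
\end{proof}

\section{The focusing case}\label{SecFoc}

Now let $\lambda=-1$. Sections \ref{SecLimit} and \ref{SecReg} and Lemma \ref{LemVirial} still apply, so we only need a substitute for Proposition \ref{PropDecay}.

\subsection{Radial solutions}

\begin{proof}[Proof of Theorem \ref{RadialThm}]
Suppose that, for some $L<M(Q)$, the radial solutions of mass at most $L$ have unbounded $Z$-norms. We run the proof of Theorem \ref{LimitThm} with these solutions. If $|x_k|\to\infty$, then the number of disjoint rotated copies of a ball $B(x_k,R)$ tends to infinity, so $u_k(0,\cdot+x_k)\wto0$. The translations in that proof are therefore bounded and can be omitted. Thus $U$ is radial, and Corollary \ref{CorNoDecay} applies to it.

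Take $\psi=\zeta^2$ as in \eqref{LogWeight}, and let $\kappa=(L/M(Q))^{4/n}<1$. As $\eps\to0$, we have $\int\psi|\Delta U|^2=\|\Delta(\zeta U)\|_2^2+O(\eps)$. Also, both $\int\psi|U|^p$ and $\|\zeta U\|_p^p$ equal $\|U\|_p^p+o(1)$ uniformly in time, because bounded sets of radial functions in $H^2$ are precompact in $L^p$ \cite{Str}. Applying \eqref{GN} to $\zeta U$, we get
$$
\int\psi e\,dx\ge\frac n{n+4}(\kappa^{-1}-1)\|U\|_p^p-o(1).
$$
Since $W(U)\le L\|U\|_p^p$, estimate \eqref{Vir1} gives $\mathcal A[W(U)]=0$. This contradicts Corollary \ref{CorNoDecay}.
\end{proof}

\subsection{A Gagliardo--Nirenberg inequality with momentum}

For $f\in H^2$, with densities $\mm_f$ and $\jj_f$, let
$$
K(f)=M(f)\|\Delta f\|_2^2-\int\mm_f\,dx\cdot\int\jj_f\,dx .
$$
In the next lemma we shift the frequency, as in Banica \cite{Ban} and \cite{PS}, and we also dilate one coordinate. Partial dilations are used for a related purpose in \cite{IKN}.

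\begin{lemma}\label{LemGN}
For all $f\in H^2$, we have $\frac n{n+4}M(f)\|f\|_p^p\le(M(f)/M_\sharp)^{4/n}K(f)$.
\end{lemma}

\begin{proof}
Let $f\neq0$, with unitary Fourier transform $\hat f$. Its mean frequency is $\xi_0=M(f)^{-1}\int\xi|\hat f|^2d\xi$. After a rotation, $\xi_0=(\beta,0,\dots,0)$. Put $\eta=\xi-\xi_0=(\eta_1,\eta')$. By Plancherel's theorem, and because $\int\eta|\hat f|^2d\xi=0$,
$$
\frac{K(f)}{M(f)}=\int\big(|\xi|^2\xi-|\xi_0|^2\xi_0\big)\cdot\eta\,|\hat f|^2\,d\xi .
$$
The multiplier equals $|\eta|^4+3\beta|\eta|^2\eta_1+\beta^2(|\eta|^2+2\eta_1^2)$. Let $\tau=\eta_1^2/|\eta|^2\in[0,1]$. Minimizing in $\beta$, we see that the multiplier is at least
$$
\frac{4-\tau}{4(1+2\tau)}|\eta|^4\ge\frac34\Big(1-\frac\tau2\Big)^2|\eta|^4=\frac34\Big(\frac{\eta_1^2}2+|\eta'|^2\Big)^2 .
$$
Here we used the identity $4(4-\tau)-3(1+2\tau)(2-\tau)^2=(1-\tau)(2-3\tau)^2+3\tau^3$. Now let $f_1(x)=(e^{-i\xi_0\cdot x}f)(x_1/\sqrt2,x')$. Then
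$$
M(f_1)=\sqrt2M(f),\qquad\|f_1\|_p^p=\sqrt2\|f\|_p^p,\qquad\|\Delta f_1\|_2^2\le\frac{4\sqrt2}3\frac{K(f)}{M(f)},
$$
and the lemma follows from \eqref{GN} applied to $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NonradialThm}]
Suppose that $\Lambda(L)=\infty$ for some $L<M_\sharp$. Let $U$ be given by Theorem \ref{LimitThm} and Corollary \ref{CorNoDecay}, and let $\kappa=(L/M_\sharp)^{4/n}<1$. We localize as in \cite{Dod,DM}. For $0<\delta<1$, choose a smooth radial $\chi$ with $\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,1+\delta)}$, and let $\phi=\chi^2*\chi^2$. Then $\phi\gtrsim1$ on the unit ball, and $\|\phi-\chi^p*\chi^2\|_\infty\lesssim\delta$.

For $R\ge1$ and $z\in\R^n$, let $f=\chi(\frac{\cdot-z}R)U(t)$. The densities $\rho_f$, $\mm_f$, $\jj_f$ and $|\Delta f|^2$ equal $\chi^2(\frac{\cdot-z}R)$ times those of $U$, up to errors of size
$$
O_\delta(R^{-1})\,\mathbf 1_{B(z,2R)}\big(|U|^2+|\nabla U|^2+|\Delta U|^2\big).
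$$
Lemma \ref{LemGN} gives $K(f)\ge\kappa^{-1}\frac n{n+4}M(f)\|f\|_p^p$. Integrating this against $R^{-n}dz$, we obtain
\begin{multline*}
\iint\phi\Big(\frac{x-y}R\Big)\big(e(x)\rho(y)-\mm(x)\cdot\jj(y)\big)\,dx\,dy\\
\ge\frac n{n+4}(\kappa^{-1}-1)\iint\phi\Big(\frac{x-y}R\Big)|U(x)|^p\rho(y)\,dx\,dy-C\delta-\frac{C_\delta}R .
\end{multline*}
The right side is at least $cW(U)-C\delta-C_\delta/R$, where $c>0$ and $C$ do not depend on $\delta$, $R$ or $t$. Now average over $R$ by taking
$$
\psi(x)=\eps\int_1^{e^{1/\eps}}\phi\Big(\frac xR\Big)\frac{dR}R .
$$
Since $\phi$ is supported in $B(0,4)$, this weight satisfies \eqref{Flat} with constants depending on $\delta$. So \eqref{Vir2} gives $c\,\mathcal A[W(U)]\le C\delta+C'_\delta\eps$. Letting $\eps\to0$ and then $\delta\to0$, we get $\mathcal A[W(U)]=0$. This contradicts Corollary \ref{CorNoDecay}.
\end{proof}

\end{document}
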